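\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Analysis of the Geodesic Walk in Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lee and Vempala that the geodesic walk
on a polytope with $m$ inequalities in $\R^n$ mixes in $\tilde O(mn^{3/4})$
steps from a warm start, at a cost of $\tilde O(mn^{\omega-1})$ per step. The
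proof uses no curvature, Jacobi fields, parallel transport or collocation.
Instead, we observe that the exponential map is holomorphic and bounded on a
complex $\ell_4$ ball of constant radius. This one fact yields both the overlap
of nearby one-step distributions and the accuracy of an implementation by
Taylor series.
\end{abstract}

\section{Introduction}

How many steps does a random walk need to reach a nearly uniform point of a
polytope with $m$ inequalities in $\R^n$? For the Dikin walk, Kannan and
Narayanan \cite{KN12} proved a bound of $O(mn)$ from a warm start. Lee and
Vempala \cite{LV17} lowered this to $\tilde O(mn^{3/4})$ by moving along
geodesics of the metric of the logarithmic barrier. Other chains have since
given further gains. Riemannian Hamiltonian Monte Carlo needs
$\tilde O(mn^{2/3})$ steps \cite{LV18}, or $\tilde O(m^{1/3}n^{4/3})$ with a
different barrier \cite{GKV24}. Weighted Dikin walks need $\tilde O(n^2)$ steps
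\cite{CK26,Lu26}, and a recent proximal sampler needs $\tilde O(m)$
\cite{GSTY26}. These results do not cover the geodesic walk, for which the
original proof is the only one we know.

That proof is long. It bounds the conductance in terms of seven parameters of
the manifold, using Jacobi fields and the derivative of the Ricci curvature,
and then estimates each parameter. To implement a step, it develops a
collocation method and a calculus of higher derivatives, and applies them to
three systems of differential equations. In this paper, we prove the same
theorem for the same walk in a few pages. We keep the usual conductance
framework and change what goes into it. There are three ingredients.

\paragraph{Symplectic Cancellation.}
The Metropolis ratio contains two Jacobians of the exponential map, which
\cite{LV17} estimates in the analysis and computes in the algorithm. They are
equal, because the geodesic flow is symplectic. This is a classical fact. It
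identifies a step of the walk with one leapfrog step of the geodesic Monte Carlo
method of Byrne and Girolami \cite{BG13}, and it is also used in \cite{LV18}.
The main term left in the ratio is the error of a trapezoidal rule, as in
\cite{LV17}. Our bound on it is a condensed form of their calculation.

\paragraph{Complex Geodesics.}
A step is typically much longer than the radius of the Dikin ellipsoid, but it
is short in the $\ell_4$ norm of the relative changes in the slacks. Lee and
Vempala noticed this, and they also used analyticity in time in their
implementation. (For analytic estimates in the study of Dikin walks, see
\cite{Lu26}.) We let the \emph{initial position and velocity} be complex. The
geodesic equation is then easily solved on an $\ell_4$ ball, and Cauchy's
estimate supplies all the derivative bounds we need for its solution.

\paragraph{Gaussian Change of Variables.}
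To compare the proposals from two nearby points, we perturb the Gaussian
velocity at one of them so that both geodesics end at the same place. This is
the one-shot coupling used by Bou-Rabee and Eberle \cite{BE23} for Hamiltonian
Monte Carlo. Its cost depends on the Frobenius norm of the Jacobian of the
perturbation. Our key observation is that Cauchy's estimate bounds this Jacobian
as a map from $\ell_4$ to $\ell_2$, and that passing from such a bound to the
Frobenius norm loses only $n^{1/4}$ rather than $n^{1/2}$. This replaces all the
curvature estimates.

\subsection{Algorithm}

Let $M=\{x\in\R^n:Ax>b\}$ be nonempty and bounded, where $A\in\R^{m\times n}$
has no zero row. For $x\in M$, put
\[
A_x=\Diag(Ax-b)^{-1}A,\quad g(x)=A_x^TA_x,\quad
\psi(x)=\tfrac12\log\det g(x),\quad \mu(x)=-g(x)^{-1}\nabla\psi(x).
\]
The matrix $g$ is the Hessian of the logarithmic barrier, and $\mu$ is the drift
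of \cite{LV17}. Write $\langle\xi,\eta\rangle_x=\xi^Tg(x)\eta$, with norm
$\norm{\cdot}_x$. Let $\exp_x(\xi)=\gamma(1)$, where $\gamma$ is the geodesic of
this metric with $\gamma(0)=x$ and $\gamma'(0)=\xi$. The walk with step size $h$
moves from $x$ as follows.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Geodesic Walk} \cite{LV17}
\begin{enumerate}
\item Draw $w\sim N(0,g(x)^{-1})$ and set $\xi=\sqrt h\,w+\frac h2\mu(x)$.
\item Propose $y=\exp_x(\xi)$, the endpoint of the geodesic $\gamma$.
\item Define the reverse step $w'$ by $-\gamma'(1)=\sqrt h\,w'+\frac h2\mu(y)$.
\item Accept $y$ with probability
$\min\bigl\{1,\ p(y\overset{w'}{\to}x)/p(x\overset{w}{\to}y)\bigr\}$, and remain
at $x$ otherwise.
\end{enumerate}
\end{minipage}}
\end{center}
Here $p(x\overset{w}{\to}y)$ is the density of reaching $y$ along this geodesic,
that is, the density of $\xi$ divided by $|\det D\exp_x(\xi)|$, both taken in
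Euclidean coordinates.

\subsection{Main result}

Let $Q$ be the uniform distribution on $M$ and let $Q_t$ be the law of the walk
after $t$ steps. We measure the quality of the start by
$\Lambda=\int(dQ_0/dQ)^2\,dQ$, which is at most $\sup dQ_0/dQ$. Running times
count operations on real numbers, including $\sqrt{\cdot}$, $\exp$, $\log$ and
drawing a scalar Gaussian or uniform variable. Products, inverses and Cholesky
factors of $n\times n$ matrices cost $O(n^\omega)$.

\begin{thm}\label{thm:main}
There is a universal constant $c>0$ with the following properties.
\begin{enumerate}
\item[(a)] If $h\le cn^{-3/4}$, then
$d_{TV}(Q_t,Q)\le\sqrt\Lambda\,e^{-\Omega(ht/m)}$. In particular, for
$h=cn^{-3/4}$ the walk is within $\varepsilon$ of uniform after
$O(mn^{3/4}\log(\Lambda/\varepsilon))$ steps.
\item[(b)] If $h\le cn^{-1/2}$ and $d\ge1/c$ is an integer, then a step from any
point can be simulated to within total variation distance
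$e^{-\Omega(1/h)}+O(d2^{-d}/h)$ in time $O(mn^{\omega-1}+mnd+md^2)$.
\end{enumerate}
\end{thm}

To combine the two parts, let $\varepsilon<1/2$ and
$L=\log(m\Lambda/\varepsilon)$. Take $h$ to be a small constant multiple of
$1/(n^{3/4}+L)$ and $d$ a large constant multiple of $L$. Then $t=O(mL/h)$ exact
steps come within $\varepsilon/2$ of $Q$, and each is simulated with error at
most $\varepsilon/(2t)$. Hence we get a sample within $\varepsilon$ of uniform in
$\tilde O(mn^{3/4})$ steps of cost $\tilde O(mn^{\omega-1})$, where $\tilde O$
hides powers of $L$. This is the main theorem of \cite{LV17}.

\subsection{Discussion and open problems}

We use no result of \cite{LV17}. Besides textbook facts, we need only
Lov\'asz's isoperimetric inequality and Cheeger's inequality, which are also the
inputs to the analysis of the Dikin walk. Our argument is specific to the
logarithmic barrier. We do not reprove the auxiliary results of \cite{LV17} on
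general Hessian manifolds and general differential equations.

The restriction $h\le cn^{-3/4}$ comes only from the rejection probability,
which we bound at every point of $M$. The overlap and the implementation allow
$h\le cn^{-1/2}$. It is natural to ask whether the filter accepts such steps at
most points.

\subsection{Outline}

Section~\ref{sec:background} derives the geodesic equation.
Section~\ref{sec:convergence} reduces part (a) of Theorem~\ref{thm:main} to a
bound on the rejection probability and a bound on the overlap, and then proves
both. Section~\ref{sec:implementation} proves part (b), using the same coupling
lemma as the overlap bound.

\section{Background and notation}\label{sec:background}

We write $X\lesssim Y$ for $X=O(Y)$ with a universal constant, and $c$ for a
sufficiently small positive universal constant. Products, powers and logarithms
of vectors are entrywise. The operator and Frobenius norms are
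$\norm{\cdot}_{\op}$ and $\norm{\cdot}_F$. Applied to random vectors, $d_{TV}$
refers to their laws.

Let $P_x=A_xg(x)^{-1}A_x^T$ be the orthogonal projection onto the range of
$A_x$, and let $\sigma_x\in\R^m$ be its diagonal. The entries of $\sigma_x$ lie
in $[0,1]$ and sum to $n$, so $\norm{\sigma_x}_2\le\sqrt n$. The derivative of
$A_x$ in direction $\eta$ is $-\Diag(A_x\eta)A_x$. Therefore
$D\psi(x)[\eta]=-\sigma_x^TA_x\eta$, and
\begin{equation}\label{eq:drift}
\mu(x)=g(x)^{-1}A_x^T\sigma_x,\qquad
\norm{\mu(x)}_x^2=\sigma_x^TP_x\sigma_x\le n.
\end{equation}
If $w\sim N(0,g(x)^{-1})$, then $(A_xw)_i\sim N(0,(\sigma_x)_i)$. Hence
\begin{equation}\label{eq:moments}
\E\norm{A_xw}_p^p\lesssim\sum_i(\sigma_x)_i^{p/2}\le n\qquad\text{for }p=2,4,8.
\end{equation}

The map $x\mapsto\log(Ax-b)$ has Jacobian $A_x$. It thus embeds $(M,g)$
isometrically in Euclidean $\R^m$, and $P_x$ projects onto the tangent space.
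The image of a curve $\gamma$ has velocity $v=A_\gamma\gamma'$ and acceleration
$v'=A_\gamma\gamma''-v^2$. The curve is a geodesic when $P_\gamma v'=0$, which
gives
\begin{equation}\label{eq:geodesic}
\gamma''=g(\gamma)^{-1}A_\gamma^Tv^2,\qquad v'=-(I-P_\gamma)v^2.
\end{equation}
The speed $\norm v_2$ is constant. So $\log(A\gamma-b)$ stays bounded over
bounded times, and geodesics never leave $M$.

\section{Convergence of the Geodesic Walk}\label{sec:convergence}

We turn conductance into convergence with the following form of Cheeger's
inequality.

\begin{thm}[Lawler and Sokal \cite{LS88}]\label{thm:cheeger}
Let $\cK$ be a Markov kernel that is reversible with respect to $Q$. Suppose
that $\int_S\cK_x(S^c)\,dQ(x)\ge\kappa\,Q(S)Q(S^c)$ for every measurable $S$,
where $\kappa>0$. Then
$\langle f,\cK f\rangle\le(1-\kappa^2/8)\langle f,f\rangle$ for every
$f\in L^2(Q)$ of mean zero.
\end{thm}

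\subsection{Isoperimetry}

For distinct $x,z\in M$, let $p,q$ be the endpoints of the chord through them,
in the order $p,x,z,q$. Their cross-ratio distance is
$d_M(x,z)=\frac{|x-z|\,|p-q|}{|p-x|\,|z-q|}$, with Euclidean lengths.

\begin{thm}[Lov\'asz \cite{Lov99}]\label{thm:iso}
Let $S_1,S_2,S_3$ be a measurable partition of $M$. If $d_M(x,z)\ge\theta$ for
all $x\in S_1$ and $z\in S_2$, then $Q(S_3)\ge\theta\,Q(S_1)Q(S_2)$.
\end{thm}

Every slack is affine on the chord and nonnegative at $p$ and $q$. Hence
\begin{equation}\label{eq:cross}
d_M(x,z)\ge\max\left\{\frac{|x-z|}{|p-x|},\frac{|x-z|}{|x-q|}\right\}
\ge\norm{A_x(z-x)}_\infty\ge\frac{\norm{z-x}_x}{\sqrt m}.
\end{equation}

\subsection{$1$-step distribution}

We begin by removing the Jacobians from the filter.

\begin{lem}\label{lem:filter}
The walk is reversible with respect to $Q$. It accepts a proposal with
probability $\min\{1,e^{-\Delta}\}$, where
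\begin{equation}\label{eq:Delta}
\Delta=\psi(y)-\psi(x)+\tfrac12\langle\mu(x),\gamma'(0)\rangle_x
+\tfrac12\langle\mu(y),\gamma'(1)\rangle_y
+\tfrac h8\bigl(\norm{\mu(y)}_y^2-\norm{\mu(x)}_x^2\bigr).
\end{equation}
\end{lem}

\begin{proof}
Use the momenta $u=g(x)\gamma'(0)$ and $u'=-g(y)\gamma'(1)$. Given $x$, the
density of $u$ is
\[
\rho(x,u)=(2\pi h)^{-n/2}\exp\bigl(-\psi(x)-\tfrac12\norm w_x^2\bigr).
\]
The map $(x,u)\mapsto(y,-u')$ is the time-one flow of the Hamiltonian
$\frac12u^Tg(x)^{-1}u$. Its Jacobian is therefore symplectic, that is,
\[
\begin{pmatrix}J_{11}&J_{12}\\J_{21}&J_{22}\end{pmatrix}^{-1}
=\begin{pmatrix}J_{22}^T&-J_{12}^T\\-J_{21}^T&J_{11}^T\end{pmatrix}.
\]
The upper right blocks show that
$|\det(\partial y/\partial u)|=|\det(\partial x/\partial u')|$. This determinant
is nonzero for almost every $u$, since it is analytic in $u$ and nonzero at
$u=0$. As $p(x\overset w\to y)=\rho(x,u)/|\det(\partial y/\partial u)|$, the
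Metropolis ratio equals $\rho(y,u')/\rho(x,u)=e^{-\Delta}$ with
\[
\Delta=\psi(y)-\psi(x)+\tfrac12\norm{w'}_y^2-\tfrac12\norm w_x^2.
\]
Expanding the squares and using $\norm{\gamma'(0)}_x=\norm{\gamma'(1)}_y$ gives
\eqref{eq:Delta}.

The map $\Phi(x,u)=(y,u')$ is a volume-preserving involution that exchanges the
ends of the geodesic. If $x\sim Q$, the accepted pairs $(x,u)$ have density
proportional to $\min\{\rho,\rho\circ\Phi\}$. This density is invariant under
$\Phi$, which proves reversibility.
\end{proof}

The next two theorems are proved in Sections~\ref{sec:rejection} and
\ref{sec:overlap}.

\begin{thm}\label{thm:rejection}
If $h\le cn^{-3/4}$, then from every $x\in M$ the proposal is rejected with
probability at most $1/8$.
\end{thm}

\begin{thm}\label{thm:overlap}
If $h\le cn^{-1/2}$ and $x,z\in M$ satisfy $\norm{z-x}_x\le c\sqrt h$, then the
proposals from $x$ and from $z$ are within total variation distance $1/4$.
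\end{thm}

\subsection{Conductance and mixing time}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We use the standard conductance argument (see \cite{LS93,KN12}). Let $\cT$ be
the kernel of the walk. We work with $\cK=\cT^2$, so that the walk need not be
made lazy. By Theorems~\ref{thm:rejection} and \ref{thm:overlap},
\[
d_{TV}(\cK_x,\cK_z)\le d_{TV}(\cT_x,\cT_z)\le\tfrac18+\tfrac14+\tfrac18=\tfrac12
\qquad\text{if }\norm{z-x}_x\le c\sqrt h.
\]
Given a measurable set $S$, let
\[
S_1=\{x\in S:\cK_x(S^c)<\tfrac14\},\qquad
S_2=\{z\in S^c:\cK_z(S)<\tfrac14\},\qquad S_3=M\setminus(S_1\cup S_2).
\]
For $x\in S_1$ and $z\in S_2$ we have $d_{TV}(\cK_x,\cK_z)>1/2$. So
$d_M(x,z)\ge\theta:=c\sqrt{h/m}$ by \eqref{eq:cross}, and Theorem~\ref{thm:iso}
gives
\[
Q(S)Q(S^c)\le Q(S_1)Q(S_2)+Q(S_3)\le\tfrac2\theta\,Q(S_3).
\]
By reversibility, the flows from $S$ to $S^c$ and from $S^c$ to $S$ are equal.
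Their sum is at least $Q(S_3)/4$, so Theorem~\ref{thm:cheeger} applies with
$\kappa=\theta/16$. For $f$ of mean zero it gives
$\langle\cT f,\cT f\rangle=\langle f,\cK f\rangle
\le(1-\kappa^2/8)\langle f,f\rangle$. Taking $f=dQ_0/dQ-1$, we conclude that
\[
d_{TV}(Q_t,Q)\le\norm{\cT^tf}_{L^2(Q)}\le\sqrt\Lambda\,(1-\kappa^2/8)^{t/2}.
\qedhere
\]
\end{proof}

\subsection{Rejection probability}\label{sec:rejection}

\begin{proof}[Proof of Theorem~\ref{thm:rejection}]
Along the proposed geodesic, write $P=P_\gamma$, $\sigma=\sigma_\gamma$,
$v=A_\gamma\gamma'$ and $V=\Diag(v)$. Let $f=\psi(\gamma)$ and
$q=\sigma^TP\sigma=\norm{\mu(\gamma)}_\gamma^2$. Then
$f'=-\sigma^Tv=-\langle\mu(\gamma),\gamma'\rangle_\gamma$, so \eqref{eq:Delta}
becomes
\[
\Delta=\int_0^1f'(t)\,dt-\frac{f'(0)+f'(1)}2+\frac h8\bigl(q(1)-q(0)\bigr).
\]
By the error bound for the trapezoidal rule,
\begin{equation}\label{eq:trapezoid}
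|\Delta|\le\max_{[0,1]}|f'''|+h\max_{[0,1]}|q'|.
\end{equation}

We first bound the velocity. Put $a=\sqrt h\,n^{1/8}$, and note that
$\sqrt h\le a$ and $h\sqrt n\le a$. We have
$v(0)=\sqrt h\,A_xw+\frac h2P_x\sigma_x$, and the second term has Euclidean norm
at most $a$. By \eqref{eq:moments} and Markov's inequality, with probability at
least $0.99$,
\[
\norm{v(0)}_p\lesssim\sqrt h\,n^{1/p}\qquad\text{for }p=2,4,8.
\]
Assume that this event occurs. Then $\norm{v(0)}_4\le1/2$. By
\eqref{eq:geodesic}, $\norm{v'}_4\le\norm{v'}_2\le\norm v_4^2$, and therefore
$\norm v_4\le2\norm{v(0)}_4$ on $[0,1]$. On this interval we get
\[
\norm v_2\lesssim\sqrt{hn},\qquad
\norm{v'}_2\le\norm v_4^2\lesssim h\sqrt n,\qquad
\norm v_\infty\le\norm{v(0)}_8+\max_{[0,1]}\norm{v'}_2\lesssim a.
\]

Next, $A_\gamma'=-VA_\gamma$ gives $P'=2PVP-VP-PV$, and \eqref{eq:geodesic}
gives $v''=P'v^2-2(I-P)Vv'$. Hence
\[
\norm{P'}_{\op}\lesssim a,\quad
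\norm{P'}_F\lesssim\sqrt{hn},\quad
\norm{P''}_F\lesssim\norm{v'}_2+a\norm{P'}_F\lesssim a\sqrt{hn},\quad
\norm{v''}_2\lesssim ah\sqrt n.
\]
Since $\sigma$ is the diagonal of $P$ and $\norm\sigma_2\le\sqrt n$, the product
rule gives
\begin{align*}
|f'''|&\le\norm{P''}_F\norm v_2+2\norm{P'}_F\norm{v'}_2+\sqrt n\,\norm{v''}_2
\lesssim ahn,\\
|q'|&\le2\sqrt n\,\norm{P'}_F+n\norm{P'}_{\op}\lesssim an.
\end{align*}
By \eqref{eq:trapezoid}, $|\Delta|\lesssim ahn=(hn^{3/4})^{3/2}$, so
$|\Delta|\le0.1$ for small $c$. The rejection probability is then at most
$0.01+0.1<1/8$.
\end{proof}

\subsection{Complex geodesics}\label{sec:complex}

The walk is unchanged by affine changes of coordinates and by positive scaling
of the inequalities. For the rest of the paper, we may therefore assume that the
current point is $x=0$, that the slack vector at $z$ is $s(z)=\mathbf1+Az$, and
that $A^TA=I$. Then $\norm\cdot_x=\norm\cdot_2$. Define
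\[
\norm\zeta_*=\norm{A\zeta}_4,\qquad r=\tfrac1{200},\qquad
B_k=\{\zeta\in\C^n:\norm\zeta_*<kr\}.
\]
Note that $\norm{A\zeta}_\infty\le\norm\zeta_*\le\norm\zeta_2$. We use Cauchy's
estimate in the following form. If $F:B_{j+k}\to\C^n$ is holomorphic and
$\norm F_2\le\beta$, then
\begin{equation}\label{eq:cauchy}
\norm{DF(\zeta)\eta}_2\le\frac\beta{kr}\norm\eta_*
\qquad\text{for }\zeta\in B_j,\ \eta\in\C^n.
\end{equation}
This is the one-variable estimate applied to $t\mapsto F(\zeta+t\eta)$.

We extend $g$, $\sigma$, $\mu$ and \eqref{eq:geodesic} to $z\in B_{20}$ by their
rational formulas, with no complex conjugation. On this ball $|s_i-1|<0.1$, so
$|s_i^{-2}-1|\le3|s_i-1|$. Since $g(z)-I=A^T\Diag(s^{-2}-\mathbf1)A$, we obtain
\begin{equation}\label{eq:g}
\norm{g(z)-I}_{\op}\le0.3,\qquad
\norm{(g(z)-I)\eta}_2\le\norm{s^{-2}-\mathbf1}_4\norm{A\eta}_4
\le3\norm z_*\norm\eta_*.
\end{equation}
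In particular, $\norm{g(z)^{-1}}_{\op}\le1/0.7$. If $a_i^T$ is the $i$th row of
$A$, then $(\sigma_z)_i=s_i^{-2}a_i^Tg(z)^{-1}a_i$ has modulus at most
$2\norm{a_i}_2^2=2(\sigma_0)_i$. Thus $\norm{\mu(z)}_2\lesssim\sqrt n$ on
$B_{20}$, and \eqref{eq:cauchy} gives
\begin{equation}\label{eq:mu}
\norm{\mu(z)-\mu(0)}_2\lesssim\sqrt n\,\norm z_*\qquad\text{for }z\in B_4.
\end{equation}

\begin{lem}\label{lem:complex}
For $z,\zeta\in B_8$, the solution of \eqref{eq:geodesic} with $\gamma(0)=z$ and
$\gamma'(0)=\zeta$ exists on $[0,1]$ and stays in $B_{20}$. Write
\[
\exp_z(\zeta)=\gamma(1)=z+\zeta+E(z,\zeta),\qquad\gamma'(1)=\zeta+E_1(z,\zeta).
\]
The maps $E$ and $E_1$ are holomorphic on $B_8\times B_8$ and have Euclidean
norm at most $r$. On $B_4\times B_4$, they are $\frac14$-Lipschitz in each
argument from $\norm\cdot_*$ to $\norm\cdot_2$.
\end{lem}

\begin{proof}
The equation is $\gamma''=g(\gamma)^{-1}A^T\bigl(s(\gamma)^{-3}(A\gamma')^2\bigr)$.
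As long as $\gamma\in B_{20}$ and $\gamma'\in B_{10}$, it gives
\[
\norm{\gamma''}_2\le\frac{\norm{\gamma'}_*^2}{0.7\cdot0.9^3}\le2(10r)^2=r.
\]
Up to time $1$, this bound keeps $\gamma'$ in $B_9$ and $\gamma$ in $B_{17}$. So
the solution exists on $[0,1]$, the bound holds throughout, and
$\norm E_2,\norm{E_1}_2\le r$. Solutions of a holomorphic differential equation
depend holomorphically on the initial data. The last claim follows from
\eqref{eq:cauchy} with $j=k=4$.
\end{proof}

\subsection{Smoothness of one-step distributions}\label{sec:overlap}

The entropy calculation in the next lemma is that of \cite{BE23}. The point
specific to our setting is \eqref{eq:frobenius}.

\begin{lem}\label{lem:gauss}
Let $\xi\sim N(\bar\xi,hI)$ with $h\le n^{-1/2}$, and let $\delta\le1/2$. Suppose
that $K:\R^n\to\R^n$ is $C^1$, with $\norm{K(\zeta)}_2\le\delta$ and
$\norm{DK(\zeta)\eta}_2\le\delta\norm\eta_*$ for all $\zeta,\eta\in\R^n$. Then
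$d_{TV}(\xi+K(\xi),\xi)\lesssim\delta/\sqrt h$.
\end{lem}

\begin{proof}
Let $J=DK(\zeta)$ at any point $\zeta$. Testing $J$ on $w\sim N(0,I)$ and using
\eqref{eq:moments} with $p=4$, we get
\begin{equation}\label{eq:frobenius}
\norm J_F^2=\E\norm{Jw}_2^2\le\delta^2\,\E\norm{Aw}_4^2\lesssim\delta^2\sqrt n
\le\delta^2/h.
\end{equation}
Also $\norm J_{\op}\le1/2$. So $\zeta\mapsto\zeta+K(\zeta)$ is a diffeomorphism
of $\R^n$, and
\[
|\tr J-\log\det(I+J)|\le\sum_{k\ge2}\frac{|\tr J^k|}k
\le\norm J_F^2\sum_{k\ge2}\frac{2^{2-k}}k\le\norm J_F^2.
\]
By the change of variables formula, the relative entropy of $\xi+K(\xi)$ with
respect to $\xi$ is
\[
\E\left[\frac{\norm{K(\xi)}_2^2}{2h}+\frac{(\xi-\bar\xi)^TK(\xi)}h
-\log\det(I+DK(\xi))\right].
\]
Gaussian integration by parts replaces the middle term by $\tr DK(\xi)$. The
relative entropy is therefore $O(\delta^2/h)$, and Pinsker's inequality finishes
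the proof.
\end{proof}

From now on, $h\le cn^{-1/2}$, and $\xi=\sqrt h\,w+\frac h2\mu(0)$ is the initial
velocity drawn at $x=0$. By \eqref{eq:drift} and \eqref{eq:moments},
$\E\norm\xi_*\le r/2$ for small $c$. Since $\norm\xi_*$ is a
$\sqrt h$-Lipschitz function of $w\sim N(0,I)$, Gaussian concentration gives
\begin{equation}\label{eq:tail}
\Pr(\xi\notin B_1)\le e^{-r^2/(8h)}.
\end{equation}
The next lemma shows that a small holomorphic change in the exponential map can
be absorbed into $\xi$.

\begin{lem}\label{lem:coupling}
Let $G:B_3\to\C^n$ be holomorphic and real on real vectors, and suppose that
$\norm{G-\exp_0}_2\le\beta\le c$ on $B_3$. Then there is a random vector
$\xi^*\in\R^n$, determined by $\xi$, such that
\[
d_{TV}(\xi^*,\xi)\lesssim\beta/\sqrt h,\qquad\norm{\xi^*-\xi}_2\le2\beta,\qquad
\exp_0(\xi^*)=G(\xi)\ \text{ whenever }\xi\in B_1.
\]
\end{lem}

\begin{proof}
We may assume that $2\beta<r$. For $\zeta\in B_3$, consider the map
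\[
\eta\mapsto G(\zeta)-\zeta-E(0,\zeta+\eta)
\]
on the ball $\{\eta\in\C^n:\norm\eta_2\le2\beta\}$. Its value at $0$ has norm at
most $\beta$, and it is $\frac14$-Lipschitz by Lemma~\ref{lem:complex}. So it is
a contraction of this ball, and its fixed point $K_0(\zeta)$ satisfies
$\exp_0(\zeta+K_0(\zeta))=G(\zeta)$. The iterates starting from $0$ converge
uniformly in $\zeta$. Hence $K_0$ is holomorphic on $B_3$ and real on real
vectors. By \eqref{eq:cauchy},
$\norm{DK_0(\zeta)\eta}_2\lesssim\beta\norm\eta_*$ on $B_2$.

Fix a smooth function $\chi:\R\to[0,1]$ that equals $1$ on $[0,r]$ and $0$ on
$[3r/2,\infty)$. On $\R^n$, put $K(\zeta)=\chi(\norm\zeta_*)K_0(\zeta)$, extended
by zero outside $B_2$. Then $K$ satisfies the hypotheses of
Lemma~\ref{lem:gauss} with $\delta=O(\beta)$, and we take $\xi^*=\xi+K(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
In our coordinates, $x=0$ and $\norm z_2\le c\sqrt h$. The affine map
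\[
R(\zeta)=g(z)^{-1/2}\bigl(\zeta-\tfrac h2\mu(0)\bigr)+\tfrac h2\mu(z)
\]
sends $\xi$ to an initial velocity with the law used at $z$. So the two
proposals are distributed as $\exp_0(\xi)$ and $G(\xi)$, where
$G=\exp_z\circ R$.

Every eigenvalue $\lambda$ of $g(z)$ is at least $0.7$, so
$|\lambda^{-1/2}-1|\le|\lambda-1|$. For $\zeta\in B_3$, the bounds
\eqref{eq:g}, \eqref{eq:mu} and $h\sqrt n\le1$ now give
\[
\norm{R(\zeta)-\zeta}_2\le
\norm{(g(z)-I)(\zeta-\tfrac h2\mu(0))}_2+\tfrac h2\norm{\mu(z)-\mu(0)}_2
\lesssim\norm z_2.
\]
In particular, $R$ maps $B_3$ into $B_4$. By Lemma~\ref{lem:complex}, $G$ is
holomorphic on $B_3$ and
\[
\norm{G(\zeta)-\exp_0(\zeta)}_2
\le\tfrac54\bigl(\norm z_2+\norm{R(\zeta)-\zeta}_2\bigr)\lesssim\norm z_2.
\]
Lemma~\ref{lem:coupling} and \eqref{eq:tail} show that, for small $c$,
\[
d_{TV}\bigl(G(\xi),\exp_0(\xi)\bigr)\le\Pr(\xi\notin B_1)+d_{TV}(\xi^*,\xi)
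\le e^{-r^2/(8h)}+O\bigl(\norm z_2/\sqrt h\bigr)\le\tfrac14.\qedhere
\]
\end{proof}

\section{Implementation}\label{sec:implementation}

By Lemma~\ref{lem:filter}, a step requires only $\gamma(1)$ and $\gamma'(1)$. We
compute them by truncating the Taylor series of $\gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Pass to the coordinates of Section~\ref{sec:complex}, using a Cholesky factor of
$g(x)$. Let $\gamma_k$ be the homogeneous part of degree $k$ in the Taylor series
of $\exp_0$ at the origin, so that $\gamma_1(\zeta)=\zeta$. For $\zeta\in B_3$,
Lemma~\ref{lem:complex} shows that
$E(0,t\zeta)=\sum_{k\ge2}\gamma_k(\zeta)t^k$ is holomorphic and bounded by $r$
for $|t|\le2$. Hence
\begin{equation}\label{eq:taylor}
\norm{\gamma_k(\zeta)}_2\le r2^{-k}\qquad\text{for }k\ge2,\ \zeta\in B_3.
\end{equation}

\emph{The procedure.} Draw $\xi$. If $\xi\notin B_1$, stay at $x$. Otherwise the
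geodesic is $\gamma(t)=\exp_0(t\xi)=\sum_{k\ge1}\gamma_k(\xi)t^k$, and we compute
\[
\tilde y=\sum_{k=1}^d\gamma_k(\xi),\qquad
\tilde\xi=\sum_{k=1}^dk\,\gamma_k(\xi).
\]
Let $\tilde\Delta$ be the value of \eqref{eq:Delta} with
$(y,\gamma'(0),\gamma'(1))$ replaced by $(\tilde y,\xi,\tilde\xi)$. Move to
$\tilde y$ with probability $\min\{1,e^{-\tilde\Delta}\}$.

\emph{Running time.} The change of coordinates, and the values of $\psi$ and
$\mu$ at $0$ and $\tilde y$, take $O(mn^{\omega-1})$ operations by
\eqref{eq:drift}. For the coefficients, put $s=\mathbf1+A\gamma(t)$. Multiplying
the geodesic equation by $g(\gamma)$ gives $A^T(s^{-2}s'')=A^T(s^{-3}(s')^2)$.
Since $A^Ts''=\gamma''$, this is
\[
\gamma''=A^T\bigl((\mathbf1-s^{-2})s''+s^{-3}(s')^2\bigr).
\]
The series $\mathbf1-s^{-2}$ has no constant term. So the coefficient of $t^k$ on
the right involves only $\gamma_1,\dots,\gamma_{k+1}$, while on the left it is
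$(k+2)(k+1)\gamma_{k+2}$. We store the coefficients of $s$, $s^{-1}$ and the
products above as they are found. Each new $\gamma_k$ then costs two
matrix-vector products and $O(d)$ operations per inequality. The total for the
coefficients is $O(mnd+md^2)$.

\emph{Accuracy.} By \eqref{eq:taylor}, the polynomial $G=\sum_{k\le d}\gamma_k$
satisfies the hypotheses of Lemma~\ref{lem:coupling} with $\beta=r2^{-d}$. Let
$\xi^*$ be the vector given by that lemma, and consider the exact step with
initial velocity $\xi^*$. Its law is within $O(2^{-d}/\sqrt h)$ of a true step of
the walk.

Suppose that $\xi\in B_1$. Then this exact step proposes precisely
$G(\xi)=\tilde y$, which therefore lies in $M\cap B_{20}$. Its initial velocity
is within $2\beta$ of $\xi$. Its final velocity $\xi^*+E_1(0,\xi^*)$ is within
$3\beta$ of $\xi+E_1(0,\xi)$ by Lemma~\ref{lem:complex}, and hence within
$O(d2^{-d})$ of $\tilde\xi$ by \eqref{eq:taylor}. Only the two inner products in
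\eqref{eq:Delta} depend on these velocities. By \eqref{eq:drift} and
\eqref{eq:g}, the value of $\Delta$ for the exact step thus differs from
$\tilde\Delta$ by $O(\sqrt n\,d2^{-d})$. The two acceptance probabilities differ
by no more than this, because $t\mapsto\min\{1,e^{-t}\}$ is $1$-Lipschitz.

Adding the probability \eqref{eq:tail} that $\xi\notin B_1$, the total variation
error is at most
\[
e^{-r^2/(8h)}+O\bigl(2^{-d}/\sqrt h\bigr)+O\bigl(\sqrt n\,d2^{-d}\bigr)
=e^{-\Omega(1/h)}+O(d2^{-d}/h).\qedhere
\]
\end{proof}

\end{document}
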